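\documentclass[prl,onecolumn,amsmath,amssymb,a4paper]{revtex4}

\begin{document}

\title{Nonlocality-induced localized structures of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that repulsive nonlocal coupling creates stable localized structures
in the real Ginzburg-Landau equation in two and three dimensions. The result
holds for every nonnegative, radial, Lipschitz and rapidly decaying kernel, when
the range is large and the strength lies slightly below an explicit value. In
three dimensions there is a stable structure for each genus $g\ge1$, whose shape
approaches a minimizer of the Willmore bending energy. Its size diverges with
exponent $1/4$ at the critical strength. For genus one the limiting shape is a
torus of revolution with radii in the ratio $\sqrt2$, and its size is obtained
in closed form. In the plane the structures are disks and the exponent is $1/2$.
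\end{abstract}

\maketitle

In a bistable medium with two equivalent states and diffusive coupling, a
bounded domain of one state normally collapses. Gelens \emph{et al.}\
\cite{Gelens} found, from numerics and spatial eigenvalues, that a repulsive
nonlocal term can stop this collapse in the one-dimensional real
Ginzburg-Landau equation (GLE): fronts acquire oscillatory tails and lock into
localized structures (LS). Later work in one dimension has located the
oscillatory regime for several kernels \cite{Colet}, treated slowly decaying
kernels \cite{Oto}, and derived equations of motion for distant fronts
\cite{Ei}. In higher dimensions curvature is a further obstacle, and for the
local GLE even in $\mathbb R^3$ all bounded stable solutions are
one-dimensional \cite{Chan}. In the plane, stable disks have been obtained from
formal interface equations \cite{Goldstein,Gomila}, and Muratov, Novaga and
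Simon \cite{Muratov} have proved that a sharp-interface energy with Yukawa
repulsion and prescribed area reduces to length plus bending energy when the
line tension nearly vanishes. Stationary tori are known in related
three-dimensional problems with a volume constraint \cite{Tori}. To our
knowledge, no stable LS of the nonlocal GLE has been rigorously constructed in
two or three dimensions.

This Letter provides such a construction, without any constraint and for
kernels of arbitrary radial shape. The mechanism does not use the spatial
eigenvalues. Repulsion almost cancels the tension of a front and leaves it with
a bending energy. In three dimensions the bending energy is scale invariant, so
it selects a shape but cannot prevent shrinking. The next term in the curvature
expansion decides the matter. It vanishes for spheres, but we show that it is
positive for every other critical shape of the bending energy. A front with
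handles therefore stops shrinking at a finite size.

We study the nonlocal GLE of Ref.~\cite{Gelens}, first in $\mathbb R^3$,
\begin{equation}
\partial_tE=(\mu-s)E+\nabla^2E-E^3+s\,\theta_\sigma*E ,
\label{GLE}
\end{equation}
with $\mu>0$ and $\theta_\sigma(x)=\sigma^{-3}\theta(|x|/\sigma)$. The kernel
$\theta\ge0$ is Lipschitz, has unit mass, and decays faster than any power.
Gaussian and exponential kernels are examples. Let
$M_j=\int\theta(|z|)|z|^jdz$ and $m=\frac12\int\theta(|z|)|z_1|dz=M_1/4$. We
parametrize the strength by $\varepsilon>0$ and introduce a length $\ell$:
\begin{equation}
s=-\frac{\sqrt{2\mu}}{3m\sigma(1+\varepsilon)},\qquad
\ell=\sigma\left(\frac{M_5}{9216\,M_1\,\varepsilon}\right)^{1/4}.
\label{par}
\end{equation}
An LS is a nonconstant stationary solution with $E-\sqrt\mu\in H^1$. We call it
stable if it is Lyapunov stable in $H^1$ and every solution starting
sufficiently close converges in $L^2$ to a stationary state. No symmetry is
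imposed on the perturbations.

For a smooth closed connected surface $\Sigma=\partial\Omega$ with second
fundamental form $A$ and principal curvatures $\kappa_{1,2}$, write
$H=\kappa_1+\kappa_2$, $D=|\kappa_1-\kappa_2|$ and $K=\kappa_1\kappa_2$. Let $P$
be its area, and define
\begin{equation}
W=\frac14\int_\Sigma H^2,\qquad
Q=\int_\Sigma\left(D^4+8H^2D^2-8|\nabla H|^2\right).
\label{WQ}
\end{equation}
The Willmore energy $W$ attains its minimum among immersed orientable surfaces
of each genus $g$ \cite{Simon93}. The minimum is below $8\pi$, so the minimizers
are embedded \cite{LiYau}. Call the set of minimizers $\mathcal W_g$. Let
$\mathcal K_g$ consist of those that minimize $P+Q$ within $\mathcal W_g$ and
enclose a domain with barycenter at the origin. Our main result is the
following.

\emph{Fix $\theta$, $\mu$, a genus $g\ge1$ and $\delta>0$. For all sufficiently
small $\varepsilon>0$ and all $\sigma>\sigma_0(\varepsilon)$,
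Eq.~(\ref{GLE}) has a stable LS such that}
\begin{equation}
\int\left|E(\ell x)/\sqrt\mu-1+2\chi_\Omega(x)\right|^2dx<\delta ,
\label{main}
\end{equation}
\emph{where $\chi_\Omega$ is the indicator function of a domain with
$\partial\Omega\in\mathcal K_g$. For $g=1$ the surface $\ell\,\partial\Omega$ is
a torus of revolution with tube radius $r_*$ and center-line radius
$\sqrt2\,r_*$, where}
\begin{equation}
r_*=\sigma\left(\frac{\sqrt2\,M_5}{1024\,M_1\,\varepsilon}\right)^{1/4}.
\label{radius}
\end{equation}
By the genus of the LS we mean that of $\partial\Omega$. For the Gaussian kernel
$M_5/M_1=24$ and $r_*\approx0.43\,\sigma\varepsilon^{-1/4}$. To prove the result
we expand the energy of a sharp front, identify the optimal shapes, build an
energy barrier around them, and transfer the barrier to Eq.~(\ref{GLE}).

Measure lengths in units of $\ell$ and set $E=\sqrt\mu(1-2v)$. The kernel width
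becomes $h=\sigma/\ell$, so that $\varepsilon=M_5h^4/(9216M_1)$, and the front
width becomes $\eta=h/(\sigma\sqrt\mu)$. After a rescaling of time,
Eq.~(\ref{GLE}) is the $L^2$ gradient flow of
\begin{equation}
\mathcal E=(1+\varepsilon)\mathcal L-\frac{N}{mh},\quad
\mathcal L(v)=3\sqrt2\int\left[\frac\eta2|\nabla v|^2
+\frac{v^2(1-v)^2}{\eta}\right],\quad
N(v)=\int v\,(v-\theta_h*v).
\label{energy}
\end{equation}
Note that $0\le N(v)\le2\|v\|^2$, where unlabeled norms are in $L^2$. The
sharp-front counterpart of $\mathcal E$, defined on sets of finite perimeter, is
\begin{equation}
\mathcal F(\Omega)=(1+\varepsilon)P(\Omega)-N(\chi_\Omega)/(mh).
\end{equation}
Its first variation is $(1+\varepsilon)H-V/(mh)$, with
$V=1-2\theta_h*\chi_\Omega$. Balls are never stationary. Indeed,
$\partial_R|B_R\setminus(B_R-z)|=2\pi R\min(|z|,2R)$, and hence
$\partial_R\mathcal F(B_R)\ge8\pi R\varepsilon>0$.

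To expand $\mathcal F$ for other shapes, cut $\Omega$ with a line that crosses
$\Sigma$ at $x_1<\dots<x_{2J}$. On this line $\Omega\setminus(\Omega-r)$ has
length $Jr+\sum_{i<j}(-1)^{i+j}(r-x_j+x_i)_+$, as one checks by differentiating
twice in $r$. Integration over all lines against the kernel gives the first
formula below, and the divergence theorem gives the second for $x\in\Sigma$:
\begin{align}
mhP-N&=-\iint\Phi(|z|)\frac{(n_x\cdot z)(n_y\cdot z)}{|z|^4}\,dS_xdS_y ,
\label{chord}\\
V(x)&=-2\int\Phi'(|z|)\frac{n_y\cdot z}{|z|^3}\,dS_y .
\label{V}
\end{align}
Here $z=y-x$, $n$ is the outer normal, and
$\Phi(r)=\int_r^\infty\theta_h(t)t^2(t-r)dt$. Its moments are
\begin{equation}
2\pi\int_0^\infty\Phi(r)r^jdr=\frac{h^{j+2}M_{j+2}}{2(j+1)(j+2)} .
\label{mom}
\end{equation}
Near $x$, write $\Sigma$ as a graph $(\rho e,-f)$ over the tangent plane, with
$|e|=1$ and $f=f_2(e)\rho^2+f_3(e)\rho^3+\cdots$. The chord length
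$r=|z|=\rho\,(1+f^2/\rho^2)^{1/2}$ can replace $\rho$ as a smooth radial
coordinate. By the symmetry $(r,e)\to(-r,-e)$, powers of $r$ of only one parity
survive the average $\langle\cdot\rangle$ over $e$. Away from $z=0$ the
functions $\Phi$, $\Phi'$ and $\Phi''$ are smaller than any power of $h$.
Taylor's formula therefore gives asymptotic series in $h^2$, to all orders, for
$N/h$ and $V/h$, with $V/(mh)=H+O(h^2)$. The series are uniform on compact
families of smooth embedded surfaces, and their coefficients are smooth local
expressions. They may be differentiated once along smooth deformations, because
in the coordinates $(r,e)$ the kernel does not depend on the surface.
Integration along a deformation shows that the series of the first variation is
the first variation of the series.

Two coefficients are needed explicitly. We have
$-(n_x\cdot z)(n_y\cdot z)dS_y=f(\rho\partial_\rho f-f)\rho\,d\rho\,de$ and
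$\rho=r-f_2^2r^3/2+O(r^4)$. The integral of this form over $e$ is thus
\begin{equation}
2\pi\left[\langle f_2^2\rangle r^5+\langle q\rangle r^7+O(r^9)\right]dr,
\qquad q=4f_2f_4+2f_3^2-4f_2^4 .
\end{equation}
Put $k=A(e,e)$ and $\tau=A(e,e^\perp)$, and let primes denote derivatives along
the geodesic with direction $e$. This geodesic projects onto
$te-k\,Ae\,t^3/6+O(t^4)$. Expanding its normal curvature gives $f_2=k/2$,
$f_3=k'/6$ and $f_4=[k''+3k(k^2+\tau^2)]/24$, so that
$q=kk''/12+k'^2/18+k^2\tau^2/4$. The geodesic flow preserves $dS\,de$, and
integration by parts yields
$\int\langle q\rangle=\frac1{36}\int\langle9k^2\tau^2-k'^2\rangle$. The angular
averages are
\begin{equation}
\langle k^2\rangle=\frac{3H^2-4K}{8},\quad
\langle k^2\tau^2\rangle=\frac{D^2(4H^2+D^2)}{128},\quad
\langle k'^2\rangle=\frac{2|\nabla A|^2+3|\nabla H|^2}{16},
\end{equation}
where the last one uses the Codazzi equations. Simons' identity
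$\int|\nabla A|^2=\int(|\nabla H|^2-KD^2)$ and $4K=H^2-D^2$ now give
$\int\langle q\rangle=5Q/4608$. With Eq.~(\ref{mom}) and the Gauss-Bonnet theorem
we obtain
\begin{equation}
h^{-2}\mathcal F\sim\sum_{j\ge0}h^{2j}S_j,\quad
S_0=\frac{M_3}{8M_1}\left[W+\frac{4\pi}3(g-1)\right],\quad
S_1=\frac{M_5}{9216M_1}\,(P+Q).
\label{series}
\end{equation}
Expansions of this type are classical in small-angle scattering. There $S_0$ is
the Kirste-Porod term, and the higher terms and their parity were studied by
Ciccariello \cite{SAS}.

The decisive point is the sign of $Q$. A critical point of $W$ satisfies
$\Delta_\Sigma H+\frac12D^2H=0$. Multiplying by $H$ and integrating, we find
\begin{equation}
Q=\int_\Sigma D^2(D^2+4H^2),
\label{Qpos}
\end{equation}
which is positive unless $\Sigma$ is a round sphere.

It follows that \emph{$\mathcal K_g$ is nonempty and compact in the smooth
topology.} Take a sequence in $\mathcal W_g$ with $P+Q$ bounded. A bound on $|A|$
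gives local graphs of uniform size, and then bounds on all derivatives by
elliptic regularity for the equation for $H$. If $\max|A|\to\infty$, dilate about
a maximum point so that $\max|A|=1$. Then $\int D^4\to0$ by Eq.~(\ref{Qpos}), and
a subsequence converges locally smoothly to a complete, nonflat, totally umbilic
surface. This is a sphere. Being compact, it forces the surfaces of the sequence
to have genus zero, a contradiction. Thus $|A|$ and $P$ are bounded. After
translations, a subsequence converges to an immersion of the same genus
\cite{Langer}. The convergence is smooth, so the limit lies in $\mathcal W_g$.

For $g=1$ the optimal shape can be computed. By the theorem of Marques and Neves
\cite{MN}, $\mathcal W_1$ consists, up to similarities, of the stereographic
projections of $T=\{(e^{i\alpha},e^{i\beta})/\sqrt2\}\subset S^3$ from poles
$y\notin T$. Let $\nu$ be the normal of $T$ and $w=1-x\cdot y$. The projection
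has area element $w^{-2}dS$ and principal curvatures $\nu\cdot y\pm w$. The area
of $T$ is $2\pi^2$, and both $(x\cdot y)^2$ and $(\nu\cdot y)^2$ have mean $1/4$.
Expanding $w^{-2}$ in powers of $x\cdot y$ and setting $b=y_1^2+y_2^2$, we get
\begin{align}
Q&=16\int_T\left[w^2+4(\nu\cdot y)^2\right]=72\pi^2,\\
P&=2\pi^2\sum_{j\ge0}\frac{2j+1}{8^j}\binom{2j}{j}
\sum_{i=0}^j\binom ji^2b^i(1-b)^{j-i}.
\end{align}
The inner sum is at least $1$, with equality for $j\ge2$ only if $b=0$ or $1$.
These poles give the torus of revolution with radii $\sqrt2$ and $1$, of area
$4\sqrt2\pi^2$. After a dilation by $r$ it has
$P+Q=4\sqrt2\pi^2r^2+72\pi^2r^{-2}$, which is least at $r^4=9\sqrt2$. This
identifies $\mathcal K_1$ and gives Eq.~(\ref{radius}).

The series (\ref{series}) says nothing about rough deformations, and Willmore
minimizers may be degenerate. We deal with the degeneracy first, through a
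penalty that will be removed at the end. Let $\Pi(v)=\int v\,p\,dx$, where
$p=(p_1,p_2,\dots)$ is a finite list of smooth compactly supported functions. We
take $p_i=x_i$ for $i\le3$ on an open ball containing all surfaces of
$\mathcal K_g$. At $\Sigma\in\mathcal K_g$ and $\xi=\Pi(\chi_\Omega)$, the
functional $S_0+\frac12|\Pi-\xi|^2$ is critical. Its Hessian on normal
displacements $\varphi$ is $S_0''[\varphi]+|\int_\Sigma p\varphi|^2$. The form
$S_0''$ is nonnegative and elliptic of fourth order, so its kernel has finite
dimension. Finitely many $p_i$ therefore make the Hessian positive definite. This
property is open and survives enlarging the list, so by compactness one list
serves for all of $\mathcal K_g$.

Consider the pairs $a=(\Sigma_a,\xi_a)$ in which the first three components of
$\xi_a$ vanish and $\Sigma_a$ is a critical point of
$S_0+\frac12|\Pi-\xi_a|^2$ with positive definite Hessian $L_a$. By the implicit
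function theorem and elliptic regularity they form a finite-dimensional
manifold, on which the remaining components of $\xi_a$ are local coordinates. It
contains a copy of $\mathcal K_g$. Fix a small compact neighborhood $\mathcal A$
of that copy, and define
\begin{equation}
G_a=h^{-2}\mathcal F+\tfrac12|\Pi-\xi_a|^2 .
\end{equation}
From now on $h$ is small, and $c,C>0$ denote constants independent of $h$ and of
$a\in\mathcal A$.

Displace $\Sigma_a$ normally by $\sum_{j=1}^{50}h^{2j}\varphi_j$. The term of
order $h^{2j}$ in the first variation of $G_a$ is $L_a\varphi_j$ plus a smooth
expression in the earlier $\varphi_i$, so these terms can be cancelled one after
another. We obtain domains $\Omega_{a,h}$, continuous in $a$, at which the first
variation is uniformly $O(h^{102})$. This high order will absorb all later losses
of powers of $h$. Since $\Sigma_a$ is critical,
\begin{equation}
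\Gamma_h(a):=G_a(\Omega_{a,h})=\Gamma_0(a)+h^2S_1(\Sigma_a)+O(h^4),
\end{equation}
where $\Gamma_0(a)$ is the value of $S_0+\frac12|\Pi-\xi_a|^2$ at $\Sigma_a$. We
have $\Gamma_0\ge\min S_0$, and equality requires $\Sigma_a\in\mathcal W_g$ and
$\Pi=\xi_a$. At any such point outside the copy of $\mathcal K_g$, the value of
$S_1$ is strictly larger than on $\mathcal K_g$. Compactness of
$\partial\mathcal A$ then gives
\begin{equation}
\Gamma_h(a)\ge\min_{\mathcal A}\Gamma_h+ch^2\qquad(a\in\partial\mathcal A).
\label{rim}
\end{equation}

Next we show that \emph{the Hessian of $G_a$ at $\Omega_{a,h}$ is positive,
uniformly in $h$.} Let a normal displacement $\varphi$ change the indicator
function by $u$. Then $N$ changes by exactly $\int uV-\int u\,\theta_h*u$. Both
$\theta_h$ and $\nabla V=2\int\theta_hn_y\,dS_y$ have Lipschitz constants
$O(h^{-4})$. Expansion in normal coordinates therefore gives, for
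$\|\varphi\|_{C^1}\le c$,
\begin{equation}
G_a=\Gamma_h(a)+O(h^{102})\|\varphi\|+\tfrac12G''[\varphi]
+O(h^{-7})\|\varphi\|_{C^1}\|\varphi\|_{H^1}^2 ,
\label{taylor}
\end{equation}
where $G''$ is the sum of a contribution $O(\|\varphi\|^2)$ from the penalty and
of $h^{-2}(B[\varphi]+\varepsilon\|\nabla\varphi\|^2+\int U\varphi^2)$, with
\begin{align}
B[\varphi]&=\|\nabla\varphi\|^2
-\frac1{mh}\iint\theta_h\,[\varphi(x)-\varphi(y)]^2dS_xdS_y,\\
U&=(1+\varepsilon)(H^2-|A|^2)
+\frac1{mh}\left[\int\theta_h|n_x-n_y|^2dS_y-HV\right].
\end{align}
By the same parity argument as before, the integral in $U$ equals
$mh[|A|^2+O(h^2)]$. Hence $U=O(h^2)$.

To bound $B$, regard $\varphi$ as a function on the unit tangent bundle. There
the geodesic flow acts as a unitary group $e^{tX}$, and
$\|X\varphi\|^2=\pi\|\nabla\varphi\|^2$. A point $y$ at small chord distance $r$
from $x$ is reached at geodesic time $t\in[r,r+Cr^3]$, and
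$dS_y\le(1+Cr^2)r\,dr\,de$. For fixed $r$, the norm of $\varphi(y)-\varphi(x)$
on the bundle is thus at most $\|(e^{rX}-1)\varphi\|+Cr^3\|X\varphi\|$. The first
term is itself at most $r\|X\varphi\|$. Distant pairs contribute less than any
power of $h$ times $\|\varphi\|^2$. Let $d\varrho(\omega)$ be the spectral
measure of $\varphi$ for $-iX$. Using $m=\pi\int\theta r^3dr$ we obtain
\begin{equation}
B[\varphi]\ge\int\zeta(h\omega)\,\omega^2d\varrho-Ch^2\|\varphi\|_{H^1}^2,\qquad
\zeta(t)=\frac1m\int_0^\infty\theta(r)r^3
\left[1-\frac{\sin^2(rt/2)}{(rt/2)^2}\right]dr .
\end{equation}
Because $\theta\ge0$, we have $\zeta(t)\ge c\min(t^2,1)$. For any prescribed
$\Lambda$ and small $h$, it follows that
$h^{-2}\zeta(h\omega)\omega^2\ge\Lambda\omega^2-C_\Lambda$. Taking $\Lambda$
large gives
\begin{equation}
G''[\varphi]\ge\|\nabla\varphi\|^2-C\|\varphi\|^2 .
\label{garding}
\end{equation}
Let $2c_1>0$ bound the spectra of all $L_a$ from below. Suppose that the lowest
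eigenvalue of $G''$ were at most $c_1$ along a sequence $h\to0$, $a\to a_0$. By
Eq.~(\ref{garding}) the eigenvalues are bounded and the normalized
eigenfunctions are bounded in $H^1$, so a subsequence converges in $L^2$. On each
smooth test function the operator of $G''$ converges to $L_{a_0}$, by the
differentiated series. The limit is therefore a nonzero weak eigenfunction of the
elliptic operator $L_{a_0}$, with eigenvalue at most $c_1$, which is impossible.
Together with Eq.~(\ref{garding}), this proves
$G''[\varphi]\ge c\|\varphi\|_{H^1}^2$.

We can now admit arbitrary competitors, including those of a different topology.
With $d(\Omega)=|\Omega\triangle\Omega_{a,h}|$, we claim that
\begin{equation}
G_a(\Omega)\ge\Gamma_h(a)+c\,d(\Omega)^2-Ch^{204}
\qquad\text{whenever }d(\Omega)\le h^{100}.
\label{barrier}
\end{equation}
For normal graphs with $\|\varphi\|_{C^1}\le ch^7$ the inequality follows from
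Eq.~(\ref{taylor}) and Young's inequality. We reduce the general case to this one
by a quantitative form of the selection method of Ref.~\cite{Selection}. By
approximation we may assume that $\Omega$ is bounded. Set $d_0=d(\Omega)$. On
indicator functions, $N$ and the penalty are Lipschitz in $L^1$. The divergence
theorem, applied to an extension of the normal, gives
$P\ge P(\Omega_{a,h})-Cd$. Hence $G_a\ge\Gamma_h(a)-\Lambda_hd$ for all sets,
with $\Lambda_h=Ch^{-3}$. Let $\Omega'$ minimize $G_a+2\Lambda_h|d-d_0|$ among
the subsets of a ball containing $\Omega$ and $\Omega_{a,h}$. Comparison with
$\Omega_{a,h}$ gives $d(\Omega')\le4d_0$. Intersecting with a ball does not
increase perimeter, so minimality also shows that $Y=\Omega'/h$ satisfies
\begin{equation}
P(Y)\le P(Y')+C|Y\triangle Y'|\qquad\text{for all }Y'.
\label{almost}
\end{equation}

We use the following regularity theorem \cite{Maggi}. If sets obeying
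Eq.~(\ref{almost}) converge locally in $L^1$ to a half-space, then in any fixed
ball their boundaries are eventually graphs, bounded in $C^{1,1/4}$ and tending
to zero in $C^1$. If the limit is empty or the whole space, the boundaries
eventually miss the ball. Here $Y$ differs from $\Omega_{a,h}/h$ by a volume of
at most $4h^{97}$, and the boundary of the latter set becomes flat as $h\to0$.
Applying the theorem about arbitrary sequences of centers, we see that
$\partial Y$ is a normal graph $\psi$ over that boundary, uniformly bounded in
$C^{1,1/4}$. Interpolation on unit disks gives
$\|\psi\|_{C^1}\le C\|\psi\|_{L^1}^{1/13}\le Ch^{97/13}=o(h^7)$. The estimate for
graphs thus applies to $\Omega'$, and
\begin{equation}
G_a(\Omega)\ge\Gamma_h(a)+c\,d(\Omega')^2+2\Lambda_h|d(\Omega')-d_0|-Ch^{204}.
\end{equation}
The two middle terms add up to at least $cd_0^2$, which proves
Eq.~(\ref{barrier}).

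We return to fronts of finite width, adapting the method of Kohn and Sternberg
\cite{KS} to the whole space. Fix a small $h$. Then $\sigma\to\infty$ means
$\eta\to0$. In this limit $\mathcal L$ $\Gamma$-converges on balls to the
perimeter, and sequences with bounded $\mathcal L$ have subsequences that
converge to indicator functions \cite{Modica}. The convergence holds in
$L^2_{\rm loc}$ because the potential is quartic. Consider the problem
\begin{equation}
\min\left\{h^{-2}\mathcal E(v)+\tfrac12|\Pi(v)-\xi_a|^2:\ v\in H^1,\
a\in\mathcal A,\ \|v-\chi_{\Omega_{a,h}}\|^2\le h^{100}\right\}.
\label{constr}
\end{equation}

To control losses at infinity, let $\mathcal O$ be the exterior of any ball
containing all $\Omega_{a,h}$, and let $\mathcal L_{\mathcal O}$ be the part of
$\mathcal L$ in $\mathcal O$. The function $\Psi(v)=6\int_0^v|t(1-t)|dt$ obeys
$|\Psi(v)|\ge cv^2$ and
$\int_{\mathcal O}|\nabla\Psi(v)|\le\mathcal L_{\mathcal O}$. The Sobolev
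inequality outside a ball gives
$\|\Psi(v)\|_{L^{3/2}(\mathcal O)}\le C\mathcal L_{\mathcal O}$, with $C$
independent of the radius by scaling. The part of $\mathcal O$ where $|v|>1/2$
has volume at most $4h^{100}$. We use H\"older's inequality there and the
potential term elsewhere. For small $\eta$ this yields
\begin{equation}
\int_{\mathcal O}v^2\le C(\eta+h^{33})\,\mathcal L_{\mathcal O}
\le\frac{mh}3\,\mathcal L_{\mathcal O}.
\label{ext}
\end{equation}
Take an admissible sequence $(v_j,a_j)$ of bounded energy, either at fixed $\eta$
or with $\eta_j\to0$. Along a subsequence $a_j\to a$, $v_j\to v$ locally in
$L^2$ and weakly in $L^2$, and $\|v_j-v\|^2\to\lambda$. The limit satisfies the
constraints. Weak convergence gives $\limsup N(v_j)\le N(v)+2\lambda$, whereas
Eq.~(\ref{ext}) gives $\liminf\mathcal L_{\mathcal O}(v_j)\ge3\lambda/(mh)$.
Lower semicontinuity on larger and larger balls then shows that
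\begin{equation}
\liminf\mathcal E(v_j)\ge\mathcal E(v)+\lambda/(mh).
\label{lsc}
\end{equation}
If $\eta_j\to0$, then $v=\chi_\Omega$ and $\mathcal E(v)$ is to be read as
$\mathcal F(\Omega)$.

At fixed $\eta$, Eq.~(\ref{lsc}) shows that the minimum (\ref{constr}) is
attained. As $\eta\to0$ its upper limit is at most $\min_{\mathcal A}\Gamma_h$,
by comparison with a recovery sequence for the best $\Omega_{a,h}$. For any limit
of minimizers, Eqs.~(\ref{barrier}) and (\ref{lsc}) therefore imply
\begin{equation}
\Gamma_h(a)-\min_{\mathcal A}\Gamma_h+c\,d(\Omega)^2+\frac{\lambda}{mh^3}
\le Ch^{204}.
\end{equation}
By Eq.~(\ref{rim}), $a\notin\partial\mathcal A$. Moreover,
$\|v_j-\chi_{\Omega_{a_j,h}}\|^2\to d(\Omega)+\lambda\le Ch^{102}<h^{100}$. So for
all small $\eta$ neither constraint is active at a minimizer $(v_*,a_*)$. If
$\mathcal A$ and $h$ are chosen small enough, $v_*$ satisfies Eq.~(\ref{main}).

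The penalty can now be removed. The components $\xi_i$ with $i>3$ vary freely
near $a_*$. They therefore equal $\Pi_i(v_*)$, and for nearby $v$ we may set them
equal to $\Pi_i(v)$. Thus $v_*$ locally minimizes
$h^{-2}\mathcal E+\frac12\sum_{i\le3}\Pi_i^2$. Translations preserve
$\mathcal E$, and they act on $(\Pi_1,\Pi_2,\Pi_3)$ with the invertible Jacobian
$\int v_*\partial_jp_i=|\Omega_{a_*,h}|\delta_{ij}+O(h^{50})$. These three
components must vanish at $v_*$, since otherwise a translation would lower the
penalty. By the implicit function theorem, every nearby $v$ has a small translate
on which they also vanish. Hence \emph{$v_*$ is a local minimizer of $\mathcal E$
itself.} It solves the stationary equation, belongs to $H^2$, and tends to zero
at infinity.

Stability follows by the standard argument for analytic gradient flows
\cite{Simon83}. Constants may now depend on $h$ and $\eta$. The functional
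$\mathcal E$ is a polynomial on $H^1$. For small $\eta$ its Hessian at $v_*$, as
a map $H^1\to H^{-1}$, is an invertible operator with constant coefficients plus
a compact one, so it is Fredholm of index zero. Under these hypotheses the
{\L}ojasiewicz-Simon inequality \cite{Feehan} gives
$\|\mathcal E'(v)\|_{H^{-1}}\ge c\,|\Delta\mathcal E|^\gamma$ in an $H^1$
neighborhood of $v_*$, where $\Delta\mathcal E=\mathcal E(v)-\mathcal E(v_*)$ and
$1/2\le\gamma<1$. Shrink the neighborhood so that $\Delta\mathcal E\ge0$ in it.
A trajectory inside it is either stationary or obeys
$-\frac d{dt}(\Delta\mathcal E)^{1-\gamma}\ge c\|\partial_tv\|$. Its length in
$L^2$ is thus at most $C(\Delta\mathcal E|_{t=0})^{1-\gamma}$. The second
derivative of the potential is bounded below, so also
$\|\nabla(v-v_*)\|^2\le C(\Delta\mathcal E+\|v-v_*\|^2)$. A trajectory that
starts close enough therefore stays close in $H^1$ for all times, has finite
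length, and converges in $L^2$ to a stationary state. This completes the proof in
three dimensions.

The same construction applies in the plane, where
$\theta_\sigma=\sigma^{-2}\theta(|x|/\sigma)$, $m=M_1/\pi$, and $s$ is still given
by Eq.~(\ref{par}). The denominators in Eqs.~(\ref{chord}) and (\ref{V}) each
lose one power of $|z|$, and $\Phi(r)=\int_r^\infty\theta_h(t)t(t-r)dt$. On a
curve of curvature $\kappa$ one has
$-(n_x\cdot z)(n_y\cdot z)=\kappa^2r^4/4+O(r^5)$, and hence
$mhP-N=h^3M_3\int\kappa^2/(24\pi)+O(h^5)$. We now define $h$ by
$\varepsilon=M_3h^2/(24M_1)$, which makes $S_0$ a positive multiple of
$\int(1+\kappa^2)\ge P+4\pi^2/P$. Among simple closed curves its only minimizers
are the unit circles. The centered one takes the place of $\mathcal K_g$, and
Eq.~(\ref{rim}) holds whatever $S_1$ is. The remaining steps carry over with more
favorable exponents: $h^{-6}$ in Eq.~(\ref{taylor}), $1/9$ in the interpolation,
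and $h^{50}$ in Eq.~(\ref{ext}). Consequently, \emph{for small $\varepsilon$ and
$\sigma>\sigma_0(\varepsilon)$ the planar equation has a stable LS that is close,
in the sense of Eq.~(\ref{main}), to a disk of radius}
\begin{equation}
\ell=\sigma\left(\frac{M_3}{24\,M_1\,\varepsilon}\right)^{1/2}.
\end{equation}
The exponent $1/2$ is the one derived formally for stable droplets in
Ref.~\cite{Gomila}, and the limiting energy has the form found in
Ref.~\cite{Muratov}.

To conclude, the creation of stable LS by repulsive coupling, observed in one
dimension in Ref.~\cite{Gelens}, holds rigorously in two and three dimensions,
and the kernel affects their limiting size only through its moments. In three
dimensions the shapes are selected by the Willmore energy, and the first
correction to that energy fixes their size. Since finitely many of the smallness
conditions can be met at once, LS of all genera from one up to any prescribed
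value coexist at the same parameters.

The thresholds on $\varepsilon$ and $\sigma$ come from compactness and are not
explicit, so we do not know how far these states persist toward narrow kernels.
The ratio $\sqrt2$ and the exponent $1/4$ are independent of the kernel. They may
help to recognize the mechanism in bistable media with long-range inhibition.

\end{document}
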